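# Superfluid vacuum theory: optimal bounds on deformed dispersion relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In superfluid vacuum theory, the photon spectrum is expected to be relativistic at small momenta and to have Landau's maxon and roton at large ones. We determine how these two regimes constrain each other. If the interaction is net repulsive outside every sphere, a maxon forces a subluminal deformation $E^2\approx c^2p^2(1-p^2/\Lambda^2)$ and cannot occur below the momentum $\sqrt{2/3}\,\Lambda$. This constant is optimal. If the interaction changes sign $N$ times, the deformation at all momenta is bounded in terms of its first $\max(N+2,\lceil 3N/2\rceil)$ Taylor coefficients, and no fewer suffice. Without a restriction on the interaction there is no bound: we construct a stable logarithmic vacuum whose density-independent spectrum has a roton and is exactly relativistic over a finite range of momenta.

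**Keywords:** superfluid vacuum, logarithmic nonlinearity, roton, Lorentz violation

---

The view of the physical vacuum as a quantum medium goes back to Dirac [1] and has been developed through analogies with condensed matter [2]. Superfluid vacuum theory (SVT) takes this medium to be a non-relativistic condensate, photons to be its sound-like excitations, and relativity to be their low-momentum limit. Requiring the sound speed to be independent of density selects a logarithmic nonlinearity [3], which had been studied earlier for other reasons [4].

Zloshchastiev [5] argued that the spectrum of this vacuum should have the Landau form: it rises to a local maximum (the maxon), falls to a local minimum (the roton), and rises again. He gave one analytical family of such curves and expanded it at small momenta. The family had been derived for helium from a particular pair potential [6], with a sound speed that depends on density. Two questions remain. What does the Landau form imply at observable momenta when the potential is unknown? And can a logarithmic wave equation have such a spectrum?

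We answer both at the mean-field level used in Refs. [5,6]. Nonlocal interactions are known to produce rotons [7], and they can be tuned to cancel the leading deformation [8]. Sum rules bound the spectrum of helium from above, given structural data at the same momentum [9]. Recent bounds on dispersion coefficients [10,11] rest on relativistic microcausality, which a non-relativistic vacuum lacks. Our bounds use only stability and the signs of the interaction.

We set $\hbar=1$ and describe the vacuum by a condensate wavefunction obeying

$$
i\partial_t\Psi=\Big[-\frac{\nabla^2}{2m}+\frac{\delta U}{\delta\rho}\Big]\Psi,\qquad \rho=|\Psi|^2, \tag{1}
$$

where the interaction energy $U[\rho]$ is invariant under translations and rotations. Let $V(r)$ be its second functional derivative at a uniform density $\rho_0$. For two-body forces, $V$ is the pair potential. Write $\rho_0\hat V(p)=mc^2\chi(p)$ with $\chi(0)=1$, where a hat denotes the Fourier transform.

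Putting $\Psi=\sqrt{\rho_0(1+\sigma)}\,e^{i\theta}$ and linearizing gives $\dot\sigma_p=p^2\theta_p/m$ and $\dot\theta_p=-(mc^2\chi+p^2/4m)\sigma_p$. Hence the excitations have the Bogoliubov energy

$$
E_p^2=c^2p^2\chi(p)+\frac{p^4}{4m^2}. \tag{2}
$$

For an integrable kernel with an arbitrary contact term,

$$
\chi(p)=1+\int_{r>0}[\,j(pr)-1\,]\,d\nu(r),\qquad j(x)=\frac{\sin x}{x},\qquad d\nu=\frac{4\pi\rho_0}{mc^2}\,r^2V(r)\,dr . \tag{3}
$$

We allow $\nu$ to be any finite signed measure with $\int r^2d|\nu|<\infty$. To the order at which the moments $\nu_l=\int r^{2l}d\nu$ converge absolutely,

$$
\frac{E_p^2}{c^2p^2}=1+a_1p^2+a_2p^4+\dots,\qquad a_1=\frac1{4m^2c^2}-\frac{\nu_1}{6},\qquad a_l=\frac{(-1)^l\nu_l}{(2l+1)!}\quad(l\ge2). \tag{4}
$$

We call the spectrum *stable* if $E_p^2>0$ for all $p>0$. The phase and group velocities, in units of $c$, are $u=E_p/(cp)$ and $v=c^{-1}dE_p/dp$. The Landau velocity is $v_L=\inf_pE_p/p$.

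The local logarithmic equation has $\chi\equiv1$ on a stable uniform background, so it has no roton. We therefore extend it to

$$
U[\rho]=mc^2\int\Big\{\rho_K\Big[\ln\frac{\rho_K}{\bar\rho}-1\Big]+\frac{|\nabla A*\rho|^2}{2\rho_K}\Big\}\,d^3x,\qquad \rho_K=K*\rho . \tag{5}
$$

Here $\bar\rho$ is a constant, $K$ is the Gaussian with $\hat K=e^{-\ell^2p^2/2}$, and $A$ is a real radial kernel. Smoothed densities and nonlocal gradient terms are ideas from the density functional theory of helium [12].

With $\mathbf g=(\nabla A*\rho)/\rho_K$, the potential in Eq. (1) becomes

$$
\frac{\delta U}{\delta\rho}=mc^2\Big[K*\ln\frac{\rho_K}{\bar\rho}-A*\nabla\!\cdot\mathbf g-\tfrac12K*|\mathbf g|^2\Big].
$$

For $\ell=0$ and $A=0$ this gives the wave equation of Ref. [5], with coupling $b=-mc^2$. Rescaling $\Psi$ only adds a constant to the potential, so the whole spectrum is independent of density. Linearization gives

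$$
\chi(p)=e^{-\ell^2p^2}+p^2\hat A(p)^2 . \tag{6}
$$

The choice $A=0$ already produces a roton. The stationary points of $E_p$ then satisfy $(1-1/z)e^{-z}=2/(2mc\ell)^2$, where $z=\ell^2p^2$. The left side has a single maximum, at $z=\tau=(1+\sqrt5)/2$. There is thus exactly one maxon and one roton if and only if $(2mc\ell)^2>2\tau^2e^\tau\approx26.4$, and the spectrum is always stable.

For comparison, the family of Ref. [5] is

$$
E_p=\frac{p^2}{2M_a}\sqrt{1+\frac{\eta}{2k^2}\Big[1-\aleph e^{-k^2}+\Big(\frac1k-2k\Big)D_+(k)\Big]},\qquad k=\frac p{p_a}, \tag{7}
$$

where $D_+$ is the Dawson function and $\aleph\approx1.32$. It has the Landau form for $11.43<\eta<25.98$. It is Eq. (2) for $V\propto(r-r_0)e^{-r^2/a^2}$, with $r_0\approx0.75a$ [6].

Both examples are *outer repulsive*, by which we mean

$$
Q(r)\equiv\nu\big((r,\infty)\big)\ge0\quad\text{for all } r>0 .
$$

This condition holds for every repulsive kernel, including $V\propto K*K$. It also holds for every kernel with an attractive core, a repulsive exterior and a nonnegative integral, including the one behind Eq. (7). Throughout this class, the first-order formulas of Lorentz-violation phenomenology turn out to be exact inequalities.

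**Theorem 1.** *Let $\nu$ be outer repulsive, and let the spectrum be stable and have a stationary point. Then $a_1<0$. With $\Lambda=|a_1|^{-1/2}$,*

$$
u\ge1-\frac{p^2}{2\Lambda^2}\qquad\text{for all }p, \tag{8}
$$

$$
v\ge1-\frac{3p^2}{2\Lambda^2}\qquad\text{for }p\le\sqrt{2/3}\,\Lambda, \tag{9}
$$

$$
\frac{p^2}{\Lambda^2}\ge2-3u^2+uv\qquad\text{for all }p. \tag{10}
$$

*In particular, let $(p_m,E_m)$ be the first stationary point, $(p_r,\Delta)$ a roton, and $p_L$ a momentum at which $v_L$ is attained. Then*

$$
p_m\ge\sqrt{\tfrac23}\,\Lambda,\qquad E_m\ge\big(\tfrac23\big)^{3/2}c\Lambda,\qquad \frac{p_r^2}{\Lambda^2}\ge2-\frac{3\Delta^2}{c^2p_r^2},\qquad \frac{p_L^2}{\Lambda^2}\ge2\Big(1-\frac{v_L^2}{c^2}\Big). \tag{11}
$$

*The constants are optimal.*

*Proof.* We need two inequalities for $x\ge0$:

$$
h_1(x)\equiv2+\cos x-3j(x)\ge0,\qquad h_2(x)\equiv4+5j(\sqrt3x)-6j(x)-3\cos x\ge0 . \tag{12}
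$$

The first is the classical Cusa–Huygens inequality. Both functions have the form $\sum_{l\ge2}(-1)^ld_l\,x^{2l}/(2l+1)!$, with $d_l=2l-2$ and $d_l=5\cdot3^l-6l-9$ respectively. In both cases $0<d_{l+1}\le\frac92d_l$, while $(2l+2)(2l+3)\ge42$. For $x\le3$ the terms therefore alternate and decrease, which proves (12) there.

For $x\ge3$, $h_1\ge0$ follows from $3j\le1$. For $3\le x\le2\pi$ we have $6j+3\cos x\le3<4-5/(3\sqrt3)$. For $x\ge2\pi$ we have $6j+3\cos x\le(9+9/\pi^2)^{1/2}<3.2<4-5/(2\pi\sqrt3)$. This proves $h_2\ge0$.

Now set $c=1$ and $t=p^2$. Insert into Eq. (3) the identity

$$
1-j(pr)=p^2\int_0^r s\,(1-s/r)\,j(ps)\,ds
$$

and exchange the integrations. This gives $\chi=1-t\int w(s)j(ps)\,ds$, where

$$
w(s)=s\int_{r>s}\Big(1-\frac sr\Big)d\nu=s^2\int_s^\infty\frac{Q(r)}{r^2}\,dr\ge0,\qquad \int_0^\infty w\,ds=\frac{\nu_1}6 .
$$

Define $B(t)=t^{-1}\int w(s)[1-j(ps)]\,ds\ge0$ and $\Gamma=3B+tB'$. Since $uv=d(E_p^2)/dt$,

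$$
u^2=1+a_1t+t^2B(t),\qquad uv=1+2a_1t+t^2\Gamma(t). \tag{13}
$$

Differentiating under the integral, with $xj'=\cos x-j$, we find

$$
tB'(t)=-\frac1{2t}\int w\,h_1(ps)\,ds\le0,\qquad \Gamma(t)-\tfrac12B(t)-\tfrac52B(3t)=\frac1{6t}\int w\,h_2(ps)\,ds\ge0 . \tag{14}
$$

In particular $\Gamma\ge0$. If $a_1\ge0$, then $uv\ge1$ and there is no stationary point. So $a_1<0$, and we may set $\Lambda=1$.

Stability at $t=2$ gives $B(2)\ge\frac14$. As $B$ is nonincreasing, $\beta(t)\equiv B(t)-\frac14\ge0$ for $t\le2$. In that range $u^2=(1-t/2)^2+\beta t^2$, which proves (8). For $t>2$, (8) is trivial.

For $t\le\frac23$ we have $B(3t)\ge\frac14$, so (14) gives $\Gamma\ge\frac34+\frac\beta2$. Thus

$$
uv\ge\Big(1-\frac t2\Big)\Big(1-\frac{3t}2\Big)+\frac{\beta t^2}2,\qquad\text{while}\qquad u\le1-\frac t2+\frac{\beta t^2}{2-t}.
$$

Since $0\le(1-3t/2)/(2-t)\le\frac12$, these imply $uv\ge u(1-3t/2)$, which is (9).

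Next, $\Gamma\le3B$ and (13) give $uv\le1-2t+3(u^2-1+t)$, which is (10). The first two bounds in (11) follow from (9) and (8), because $E_p$ increases up to $p_m$. The other two are (10) with $v=0$ and $v=u$.

For optimality, fix $B_0\in(\frac14,\frac13)$ and consider

$$
u^2=1-t+\lambda t\,\big(1-e^{-B_0t/\lambda}\big),\qquad\lambda\ge2 .
$$

This is Eq. (2) with $1/4m^2=\lambda-1$ and $V\propto\delta+\lambda\nabla^2W$, where $W$ is the Gaussian with $\hat W=e^{-B_0t/\lambda}$. It is outer repulsive because $Q=-4\pi\lambda r^2W'\ge0$. As $\lambda\to\infty$, $u^2$ tends to the positive polynomial $1-t+B_0t^2$, locally uniformly together with its derivatives. Also $u^2\ge1$ for $t\ge2/B_0$. For large $\lambda$ the spectrum is therefore stable, with a maxon and a roton near the roots of $1-2t+3B_0t^2$. In the limit, (10) is an equality. Letting $B_0\downarrow\frac14$ then gives equality in (8) for $t\le2$, in (9), and in the two maxon bounds. ∎

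Theorem 1 fixes the sign of the effective mass term introduced in Ref. [5]. The quantity $\mu^2c^4=E_p^2-c^2p^2$ is negative at small $p$ throughout the class, so the photon slows down with a spacelike four-momentum. For Eq. (7) itself, $(p_a/\Lambda)^2=(8/3-\aleph-2/\eta)/(2-\aleph)$.

The theorem also turns observational limits on $\Lambda$ into limits on the maxon, without a choice of potential:

| Observation | Lower limit on $c\Lambda$ (GeV) | Lower limit on $cp_m$ (GeV) |
|---|---|---|
| Time of flight, GRB 221009A [13] | $6.9\times10^{11}$ | $5.6\times10^{11}$ |
| Muon content of air showers (quoted in [14]) | $2.4\times10^{14}$ | $1.9\times10^{14}$ |
| Depth of shower maximum [14] | $\sim7\times10^{18}$ | $\sim6\times10^{18}$ |

These 95% confidence limits assume that the leading deformation dominates in the observed band. The last two also assume standard electrodynamic couplings and Lorentz-invariant electrons. The authors of the last regard it as an order-of-magnitude estimate. If confirmed, it would place the maxon of every outer repulsive vacuum near or above the Planck scale.

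We next drop outer repulsion. The coefficient $a_1$ may then vanish, and the series (4) need not converge as far as the maxon. Nevertheless, finitely many of its terms control the entire curve. We say that $\nu$ has $N$ sign changes if $N$ is the least number of radii $r_i$ for which $\prod_i(r-r_i)\,d\nu$ has one sign.

**Theorem 2.** *Let $\nu$ have at most $N$ sign changes, put $n=\max(N+2,\lceil3N/2\rceil)$, and suppose $\int r^{2n}d|\nu|<\infty$. Then*

$$
|uv-1|\le C_N\sum_{l=1}^{n}|a_l|\,p^{2l}\qquad\text{for all }p, \tag{15}
$$

*where $C_N$ depends only on $N$. The same bound holds for $|u^2-1|$. For any smaller $n$, Eq. (15) fails for every constant, even among stable spectra.*

At a maxon $v=0$, so at least one of the first $n$ coefficients obeys $|a_l|\ge p_m^{-2l}/(nC_N)$. This holds whatever the strength and range of the interaction.

*Proof.* Put $x=pr$. Equations (2)–(4) give

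$$
uv-1-2a_1p^2=\int G(x)\,d\nu,\qquad G(x)=\frac{j(x)+\cos x}2-1+\frac{x^2}3 .
$$

We map the half-line to a bounded interval by $\zeta=1/(1+x^2)$, and define

$$
f(\zeta)=\frac{\zeta^n\,G(x)}{(1-\zeta)^2},\qquad d\kappa=x^4(1+x^2)^{n-2}\,d\nu .
$$

Then $\int G\,d\nu=\int f\,d\kappa$, and the function $f$ depends only on $n$.

Since $G$ is entire in $x^2$ and is $O(x^4)$, $f$ is smooth at $\zeta=1$. The polynomial part of $G$ contributes a function that is smooth at $\zeta=0$. The oscillating part contributes $O(\zeta^n)$ there, and each derivative costs at most a factor $|dx/d\zeta|\simeq\frac12\zeta^{-3/2}$. As $\zeta\to0$, therefore,

$$
f^{(i)}(\zeta)=\tfrac12\big(-\tfrac12\big)^i\,\zeta^{\,n-3i/2}\Big[\cos\Big(x+\frac{i\pi}2\Big)+o(1)\Big]+O(1). \tag{16}
$$

Because $n\ge3N/2$, the functions $f,f',\dots,f^{(N)}$ are bounded on $(0,1]$.

It suffices to treat exactly $N$ sign changes, located at $\zeta_1,\dots,\zeta_N$. Let $\Pi_i=\prod_{l\le i}(\zeta-\zeta_l)$. Newton's interpolation formula reads

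$$
f=\sum_{i=0}^{N-1}f[\zeta_1,\dots,\zeta_{i+1}]\,\Pi_i+f[\zeta_1,\dots,\zeta_N,\zeta]\,\Pi_N ,
$$

and a divided difference of order $i$ is bounded by $\sup|f^{(i)}|/i!$. We use the fact that $\Pi_N\,d\kappa$ has one sign, a standard device in moment theory [15]. It gives

$$
\Big|\int f\,d\kappa\Big|\le\sum_{i=0}^N\frac{\sup|f^{(i)}|}{i!}\,\Big|\int\Pi_i\,d\kappa\Big| .
$$

The absolute values of the coefficients of $\Pi_i$ sum to at most $2^i$. For $0\le k\le N\le n-2$, the integral $\int\zeta^kd\kappa=\int x^4(1+x^2)^{n-2-k}d\nu$ is a fixed linear combination of $a_2p^4,\dots,a_np^{2n}$. This proves (15). The bound on $u^2$ follows because $u^2(t)=t^{-1}\int_0^t uv\,dt'$, where $t=p^2$.

For optimality we take $\nu$ supported on $N+1$ radii, so that it has at most $N$ sign changes. Choose its overall sign so that $\nu_1\ge0$, and then choose $m$ to make $|a_1|$ as small as we wish. Multiplying $\nu$ and $1/m^2$ by a common small factor makes the spectrum stable and preserves the ratio of the two sides of (15).

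If $n\le N+1$, choose nonzero $\nu$ with $\nu_2=\dots=\nu_{N+1}=0$. Then $\nu_{N+2}\ne0$ by the Vandermonde determinant. At a small fixed $p$, the left side of (15) stays away from zero while the right side tends to zero with $a_1$.

If $N+2\le n<3N/2$, take $p=1$ and let $\kappa$ be the $N$th divided difference on $N+1$ nodes in $(0,1)$. For $2\le l\le n$, the moments $\nu_l=\int(1-\zeta)^{l-2}\zeta^{n-l}d\kappa$ are divided differences of fixed polynomials, so they are bounded uniformly in the nodes. As the nodes merge at $\zeta$, however, $\int f\,d\kappa\to f^{(N)}(\zeta)/N!$, which is unbounded by (16). ∎

Finally, we remove all sign restrictions and return to the logarithmic vacuum (5). Here the Landau form places no constraint on the small-momentum deformation. The suppression of dissipation, which motivated that form in Ref. [5], can moreover be proved at finite amplitude.

**Theorem 3.** *Let $E_p$ be a continuous curve of polynomial growth, with $E_p=cp\,[1+O(p^2)]$ at small $p$. Suppose that the function $\chi$ defined by Eq. (2) satisfies $\chi\ge e^{-\ell^2p^2}$ for some $m$ and $\ell>0$. This is always so if $\inf E_p/p^2>0$. Then:*

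*(a) $E_p$ is the spectrum of a vacuum (5) at every density.*

*(b) In a periodic cube at fixed mean density $\rho_0$, the uniform state is the only energy minimizer, up to a phase.*

*(c) In cubes of side at least $1/mc$, there are constants $e_0,C>0$, independent of volume and density, such that every state with excitation energy $\varepsilon\le e_0\rho_0$ and momentum $\mathbf P$ satisfies*

$$
v_L|\mathbf P|\le\varepsilon\Big(1+C\sqrt{\varepsilon/\rho_0}\Big). \tag{17}
$$

Part (c) is a nonlocal counterpart of a small-energy estimate used by Mariş [16] for local wave equations.

*Proof.* If $1/2m<\inf E_p/p^2$, then $\chi$ has a positive lower bound and equals $1+O(p^2)$ near zero. Hence $p^{-2}\ln(1/\chi)$ is bounded above, and a suitable $\ell$ exists. Part (a) follows from Eq. (6) with $\hat A=p^{-1}(\chi-e^{-\ell^2p^2})^{1/2}$.

Set $m=c=1$, $\psi=\Psi/\sqrt{\rho_0}$, $\sigma=|\psi|^2-1$ and $e=\varepsilon/\rho_0$. With $h(s)=s\ln s-s+1\ge0$,

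$$
e=\tfrac12\|\nabla\psi\|_2^2+e_U,\qquad e_U=\int\Big[h(1+K*\sigma)+\frac{|\nabla A*\sigma|^2}{2(1+K*\sigma)}\Big]d^3x\ge0 .
$$

This proves (b).

For (c), rotate the phase so that $\psi=\alpha+\phi$, where $\alpha\ge0$ is constant and $\phi=\phi_1+i\phi_2$ has zero mean. Then $\sigma=2\alpha\phi_1+q$, where $q$ is $|\phi|^2$ minus its mean. We use the Sobolev inequalities

$$
\|\phi\|_6\le C\|\nabla\phi\|_2,\qquad \||\nabla|^{1/2}q\|_2\le C\|\nabla q\|_{3/2}.
$$

Both are scale invariant, so their constants do not depend on the side of the cube. Together with Hölder's inequality they give

$$
\|\phi\|_6\le C\sqrt e,\qquad \|q\|_3+\||\nabla|^{1/2}q\|_2\le Ce,\qquad 0\le1-\alpha^2\le Ce .
$$

Take $e_0\le1$ small enough that $\alpha\ge\frac12$.

By the Minkowski and Hölder inequalities, $(K*|\psi|^2)^{1/2}\le1+C\|\phi\|_6$ at every point. Since $h(s)\ge(s-1)^2/(2\max(1,s))$, it follows that

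$$
\langle\sigma,\chi\sigma\rangle\le2e_U+Ce^{3/2},
$$

where $\chi$ acts as a Fourier multiplier. Put $\omega=\max(0,v_L^2-\chi)$. The definition of $v_L$ gives $\omega\le\min(v_L^2,p^2/4)\le v_Lp/2$. Therefore

$$
\langle\sigma,\omega\sigma\rangle^{1/2}\le2\langle\phi_1,\omega\phi_1\rangle^{1/2}+\langle q,\omega q\rangle^{1/2}\le\|\nabla\phi_1\|_2+Ce .
$$

As $v_L^2\le\chi+\omega$, the last two estimates yield

$$
v_L^2\|\sigma\|_2^2\le2e_U+\|\nabla\phi_1\|_2^2+Ce^{3/2}. \tag{18}
$$

In particular $\|\sigma\|_2\le C\sqrt e$, because $v_L>0$.

The momentum is $\mathbf P/\rho_0=2\int\phi_1\nabla\phi_2$. Dropping total derivatives,

$$
\alpha\mathbf P/\rho_0=\int\sigma\nabla\phi_2-\int\phi_1^2\nabla\phi_2 .
$$

From $|\phi_1|\le|\sigma|+|q|$ we get $\phi_1^4\le2|\phi_1|^3|\sigma|+4\phi_1^2q^2$, and so

$$
\int\phi_1^4\le2\|\phi\|_6^3\|\sigma\|_2+4\|\phi\|_6^2\|q\|_3^2\le Ce^2 .
$$

Hence $|\int\phi_1^2\nabla\phi_2|\le Ce^{3/2}$. Using (18),

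$$
\alpha v_L|\mathbf P|/\rho_0\le\tfrac12v_L^2\|\sigma\|_2^2+\tfrac12\|\nabla\phi_2\|_2^2+Ce^{3/2}\le e+Ce^{3/2}.
$$

Dividing by $\alpha\ge1-Ce$ proves (17). ∎

A body moving at speed $v_0$ loses at most the energy $v_0|\mathbf P|$ when it transfers momentum $\mathbf P$ to the vacuum. For $v_0<v_L$, Eq. (17) therefore forbids it to create any excitation with energy below $\rho_0\min\{e_0,(v_L/v_0-1)^2/C^2\}$. This barrier grows in proportion to the density while the spectrum stays fixed.

Theorem 3 applies to Eq. (7), and so derives that formula from a logarithmic wave equation. It also allows a spectrum with no low-momentum deformation at all. Let $S(p)$ be a smooth step, rising from $0$ for $p\le p_*$ to $1$ for $p\ge2p_*$, and let $mc\ge3p_*$. Consider

$$
E_p^2=(1-S)\,c^2p^2+S\Big(c^2p^2e^{-p^2/p_*^2}+\frac{p^4}{4m^2}\Big). \tag{19}
$$

Here $\chi=(1-S)(1-p^2/4m^2c^2)+Se^{-p^2/p_*^2}\ge e^{-p^2/p_*^2}$. We may take $\ell=2/p_*$, and the kernel $A$ is then smooth and rapidly decreasing.

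For $p\le p_*$ one has $E_p=cp$ exactly. At $p=2p_*$ one has $E_p^2\le(4e^{-4}+\frac49)c^2p_*^2<c^2p_*^2$, and $E_p\to\infty$ at large $p$. The spectrum therefore has a maxon and a roton, although its effective photon mass vanishes identically below $p_*$. By Theorem 2, its kernel $V$ must change sign infinitely often.

These results concern the mean-field scalar mode that SVT identifies with the photon. We have not treated polarization or quantum corrections, and the exact linearity in Eq. (19) refers only to free propagation. We have also not determined the best values of $C_N$. Within this setting, the signs of the interaction decide whether a roton must leave a trace at low momenta. It does so at leading order for an outer repulsive vacuum, within finitely many orders when the sign changes are finite in number, and possibly not at all otherwise.
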